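# Stabilizers of uniformly recurrent words: rigidity is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite word is rigid if the substitutions fixing it are the powers of a single one. Berthé and Puzynina proved that Arnoux–Rauzy words are rigid. We show that the stabilizer of every aperiodic uniformly recurrent morphic word is a graded monoid with a computable rational growth series. Hence rigidity is decidable for these words, in particular for all aperiodic fixed points of primitive substitutions. We also prove that the stabilizers of dendric words are, up to isomorphism, exactly the submonoids of $\mathbb N$, so dendric words need not be rigid. Every aperiodic binary word is shown to have a finitely generated stabilizer. Finally, the method decides flow equivalence of aperiodic primitive substitution shifts.

## 1. Introduction

Infinite words are indexed by $\mathbb N=\{0,1,\dots\}$, and the alphabet of a word is the set of letters occurring in it. A *substitution* is a non-erasing morphism. Let $\operatorname{End}(x)$ be the monoid of morphisms fixing $x$, and $\operatorname{Stab}(x)$ the submonoid of substitutions. The word $x$ is *rigid* if $\operatorname{Stab}(x)$ consists of the powers of one element.

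A word is *pure morphic* if it is the limit $\sigma^\omega(a)$ of the iterates of a morphism on a letter. It is *morphic* if it is a morphic image of such a word, and it is given to algorithms in this form. *Aperiodic* means not ultimately periodic. Put
$$\mathcal U=\{\text{aperiodic uniformly recurrent morphic words}\}.$$

This class contains every aperiodic uniformly recurrent word with nontrivial stabilizer. Indeed, if $\sigma\in\operatorname{Stab}(x)$ and $n$ is least with $|\sigma(x_n)|\ge2$, then $x=x_0\cdots x_{n-1}\sigma^\omega(x_n)$ is morphic.

A *return word* to a factor $u$ is the word read from an occurrence of $u$ up to the start of the next one. The *extension graph* of a factor $w$ is the bipartite graph joining a left letter $a$ to a right letter $b$ whenever $awb$ is a factor. We call a uniformly recurrent word on at least two letters *dendric* if all its extension graphs are trees. Dendric words are aperiodic. They include Sturmian words, Arnoux–Rauzy words and codings of regular interval exchanges.

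### Previous results

Rigidity has been proved one family at a time. It is known for the Thue–Morse word [Pa], Sturmian words [Se, RW, RS], characteristic Arnoux–Rauzy words [K], and all Arnoux–Rauzy words [BP].

Two primitive substitutions fixing the same dendric word have a common power [BDDLP]. This left open whether dendric words are rigid. For a general aperiodic fixed point, two primitive substitutions have powers that agree on the return words to some prefix (Durand; see [D12]).

Krieger [K] found binary stabilizers needing arbitrarily many generators, and stabilizers on larger alphabets can be infinitely generated [DK]. This left open finite generation on two letters.

One can decide whether a *given* morphism maps one word of $\mathcal U$ to another [D12]. One can also decide whether two minimal substitution shifts are conjugate [DL]. For flow equivalence there are complete invariants [BD, CH]. I know of no previous decision procedure for rigidity or for flow equivalence.

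### Results

For $x\in\mathcal U$ and $\sigma\in\operatorname{End}(x)$, let $\lambda(\sigma)=\lim_n|\sigma(x_0\cdots x_{n-1})|/n$.

**Theorem A.** *Let $x\in\mathcal U$. The numbers $\lambda(\sigma)$ generate a cyclic group $\beta^{\mathbb Z}$ with $\beta\geq 1$. There is a homomorphism $\deg:\operatorname{End}(x)\to\mathbb N$ with finite fibres such that $\lambda(\sigma)=\beta^{\deg\sigma}$, where $\deg=0$ if $\beta=1$. There is a computable prefix $u_*$ of $x$ such that $\deg\sigma=\deg\tau$ if and only if $\sigma$ and $\tau$ agree on all return words to $u_*$.*

**Theorem B.** *For $x\in\mathcal U$, the series*
$$H_x(t)=\sum_{\sigma\in\operatorname{Stab}(x)}t^{\deg\sigma}$$
*is a rational function, computable from $x$. The following are decidable for $x,z\in\mathcal U$:*

1. *whether $x$ is rigid;*
2. *whether $x$ is pure morphic, and whether a primitive substitution fixes it;*
3. *whether any two primitive substitutions fixing $x$ have a common power;*
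4. *whether some morphism maps $z$ to $x$.*

The property in item 3 is one of the weak forms of rigidity proposed in [BP, §6].

**Theorem C.** *A monoid is isomorphic to the stabilizer of a dendric word if and only if it is isomorphic to a submonoid of $(\mathbb N,+)$.*

For example, the substitutions
$$0\mapsto2,\quad 1\mapsto10110,\quad 2\mapsto101
\qquad\text{and}\qquad
0\mapsto10,\quad 1\mapsto101102101,\quad 2\mapsto101102$$
fix the same dendric word and generate its stabilizer, which is isomorphic to $\{0,2,3,4,\dots\}$. This word is not rigid.

**Theorem D.** *Every aperiodic binary word has a finitely generated stabilizer. If the word is not uniformly recurrent, it is rigid. Hence rigidity is decidable for all aperiodic binary morphic words.*

**Theorem E.** *It is decidable whether the shifts generated by two words of $\mathcal U$ are flow equivalent. It is decidable whether the tiling spaces of two aperiodic primitive substitutions are homeomorphic.*

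Theorems B–E are the main contributions. Theorem A is a combinatorial relative of known results on mapping class groups of substitution shifts [SY] and on stabilizers in $\operatorname{Aut}(F_n)$ [Hi], which we do not use. Lemma 2 adapts Durand's return-word arguments [D98, D12]. Desubstituting patterns with constants, as in Lemma 5, is an idea of Cassaigne [Ca].

## 2. Return morphisms and a finiteness lemma

We use the following known facts.

**(F1)** Uniform recurrence of a morphic word is decidable. A uniformly recurrent morphic word has finitely many derived words (defined below). It is, effectively, a letter-to-letter image of a fixed point of a primitive substitution [D98, D13]. Its letters therefore have positive, computable algebraic frequencies $f_a$.

**(F2)** For two uniformly recurrent morphic words, equality is decidable ([D12] with (F1)). So is inclusion of their sets of factors [DL, Theorem 10.1].

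Write $\operatorname{Hom}(z,x)$ for the set of morphisms $h$ with $h(z)=x$, and put $\|h\|=\max_a|h(a)|$. For such an $h$, the numbers
$$F_h(n)=|h(z_0\cdots z_{n-1})|$$
are its *cut points*. The function $F_h$ determines $h$, and $F_{gh}=F_g\circ F_h$. For words in $\mathcal U$, the quantity
$$\lambda(h)=\lim_n F_h(n)/n=\sum_a f_a|h(a)|$$
is positive and multiplicative.

A morphism $g:B^*\to A^*$ is a *return morphism* for a nonempty word $u$ if the words $g(b)$ are distinct and each $g(b)u$ contains exactly two occurrences of $u$, one as a prefix and one as a suffix. Induction on $|w|$ gives the first property below, and the second follows from it.

**(R1)** The occurrences of $u$ in $g(w)u$ are exactly the cut points. The same holds in $g(w)$ for infinite $w$. In particular, $g$ is injective on finite and infinite words.

**(R2)** The occurrences of $g(v)u$ in these words correspond exactly to the occurrences of $v$ in $w$. So if $\theta$ is a return morphism for $v$, then $g\theta$ is a return morphism for $g(v)u$.

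For each nonempty prefix $u$, a uniformly recurrent word $x$ can be written $x=g(y)$ with $g$ a return morphism for $u$. With its letters numbered in order of first appearance, $y$ is the *derived word* of $x$ on $u$.

**Lemma 1.** *Given $x\in\mathcal U$ over $A$, one can compute return morphisms $\pi:B^*\to A^*$ for a word $u$ and $\theta:B^*\to B^*$ for a word $v$, with $|B|\ge2$, such that:*

- *$u$ and every $\pi(b)$ contain all letters of $A$;*
- *$v$ and every $\theta(b)$ contain all letters of $B$;*
- *$x=\pi(y)$, where $y$ is the unique infinite fixed point of $\theta$.*

*Proof.* Put $x^{(0)}=x$. Write $x^{(i)}=g_i(x^{(i+1)})$, where $x^{(i+1)}$ is the derived word of $x^{(i)}$ on its first letter. By (R2), each $x^{(i)}$ with $i\geq1$ is a derived word of $x$. By (F1), $x^{(i)}=x^{(j)}=:y$ for some $1\le i<j$.

Let $\pi=g_0\cdots g_{i-1}$ and $\theta=g_i\cdots g_{j-1}$. Then $\pi\theta^n$ and $\theta^n$ are return morphisms for prefixes of $x$ and $y$ of length at least $n$. The length of a return word to a prefix is a period of that prefix. Since $x$ and $y$ are aperiodic, the lengths of all letter images tend to infinity with $n$. By uniform recurrence, the pair $(\pi\theta^n,\theta^n)$ has the required properties for large $n$.

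To compute such a pair, enumerate all $(\pi,\theta,u,v)$ satisfying the finite conditions, and test $\pi(y)=x$ by (F2). ∎

We call these data a *presentation* of $x$. The morphism $\pi_n=\pi\theta^n$ is a return morphism for the prefix $u_n$ of $x$ given by $u_0=u$ and $u_{n+1}=\pi_n(v)u_n$. Put
$$m_n=\min_b|\pi_n(b)|,\qquad \ell_n=|u_n|+\|\pi_n\|.$$
Every factor of $x$ of length $\ell_n$ contains $u_n$, and $\ell_n$ increases to infinity.

We have $m_{n+1}\ge2m_n$ and $m_{n+1}\ge\|\pi_n\|$. Hence $\|\pi_n\|\le Qm_n$, where $Q=\max(\|\pi\|,\|\theta\|)$. Summing the recurrence for $|u_n|$ gives
$$\ell_{n+1}\le Km_n,\qquad K=|u|+2Q|v|+Q^2.\tag{1}$$

**Lemma 2.** *Let $x,z\in\mathcal U$ have presentations $x=\pi(y)$ and $z=\kappa(z')$. One can compute finite sets $E\subset\operatorname{Hom}(z,x)$ and $R\subset\operatorname{Hom}(z',y)$ such that*
$$\operatorname{Hom}(z,x)=E\ \sqcup\ \bigsqcup_{\rho\in R}\ \bigsqcup_{n\ge0}\ \{h: h\kappa=\pi_n\rho\}.\tag{2}$$

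*Proof.* Let $R$ consist of the non-erasing $\rho\in\operatorname{Hom}(z',y)$ with $\|\rho\|\le K\|\kappa\|$ that are not of the form $\theta\rho'$. This set is computable by (F2).

If $h\kappa=\pi_n\rho$ with $\rho\in R$, then $h(z)=x$. Moreover, $\pi_n\rho=\pi_{n'}\rho'$ with $n\le n'$ implies $\rho=\theta^{n'-n}\rho'$. So the sets indexed by $(\rho,n)$ are disjoint.

Now let $h(z)=x$ and $\|h\|\ge\ell_0$. Choose $n$ with $\ell_n\le\|h\|<\ell_{n+1}$. The morphism $\kappa$ is a return morphism for a prefix $w$ of $z$ containing every letter. Thus $h(w)$ is a prefix of $x$ of length at least $\|h\|$, and it begins with $u_n$.

It follows that $u_n$ occurs at every cut point of $h\kappa$. By (R1), $h\kappa=\pi_n\rho$ for some $\rho\in\operatorname{Hom}(z',y)$. This $\rho$ is non-erasing, because each $\kappa(c)$ contains every letter. By (1),
$$\|\rho\|\le\|\kappa\|\,\|h\|/m_n\le K\|\kappa\|.$$
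While $\rho$ has the form $\theta\rho'$, replace $(n,\rho)$ by $(n+1,\rho')$. This decreases $\|\rho\|$, so it ends with $\rho\in R$.

The remaining elements of $\operatorname{Hom}(z,x)$ satisfy $\|h\|<\ell_0$. They form $E$, and they can be listed using (F2). ∎

## 3. The degree

Fix a presentation of $x\in\mathcal U$. Put $\pi_*=\pi_{|B|}$ and $u_*=u_{|B|}$. The words $\pi_*(b)$ are the return words to $u_*$. The next lemma is a discrete form of the Gottschalk–Hedlund theorem.

**Lemma 3.** *If a homomorphism $c:A^*\to(\mathbb Z,+)$ is bounded on the prefixes of $x$, then $c\pi_*=0$.*

*Proof.* For large $n$, both the maximum and the minimum of $c$ on prefixes of $x$ are attained on prefixes of $u_n$. Suppose $pu_n$ is a prefix of $x$. Maximality gives $c(p)\le0$, and minimality gives $c(p)\ge0$. Hence $c\pi\theta^n=0$.

So the row vector $c\pi$ is annihilated by a power of the incidence matrix of $\theta$. That matrix has size $|B|$, so its $|B|$-th power suffices. ∎

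**Proof of Theorem A.** We have $\lambda(\sigma)^k=\lambda(\sigma^k)\ge\min_a f_a$ for all $k$, so $\lambda(\sigma)\ge1$. The fibres of $\lambda$ are finite, because $|\sigma(a)|\le\lambda(\sigma)/f_a$.

Apply Lemma 2 with $z=x$ and $\kappa=\pi$. Put $r=|E|+|R|$ and $\alpha=\lambda(\theta)>1$. If $\sigma\pi=\pi_n\rho$, then
$$\lambda(\sigma)=\alpha^n\lambda(\rho).\tag{3}$$
So the image of $\lambda(\operatorname{End}(x))$ in $\mathbb R_{>0}/\alpha^{\mathbb Z}$ has at most $r$ elements. A finite submonoid of a group is a subgroup. Therefore every $\lambda(\sigma)$ is a power of
$$\gamma=\alpha^{1/r!}.$$
This gives $\beta$ and $\deg$.

Write $\sigma\sim\tau$ if $F_\sigma-F_\tau$ is bounded. Lemma 3, applied to $c(w)=|\sigma(w)|-|\tau(w)|$, shows that $\sigma\sim\tau$ implies $F_\sigma=F_\tau$ at all occurrences of $u_*$. The converse holds because these occurrences have bounded gaps. Thus $\sigma\sim\tau$ is equivalent to $\sigma\pi_*=\tau\pi_*$, and it clearly implies $\lambda(\sigma)=\lambda(\tau)$.

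It remains to show that $\lambda(\sigma)=\lambda(\tau)$ implies $\sigma\sim\tau$. Let $W_k$ be the set of products of $k$ factors from $\{\sigma,\tau\}$. Since $\lambda$ is constant on $W_k$, equation (3) allows at most one $n$ for each $\rho$. By (2), $W_k$ meets at most $r$ equivalence classes.

The image of $F_\sigma$ has bounded gaps, so $\mu\sigma\sim\mu'\sigma$ if and only if $\mu\sim\mu'$. The same holds for $\tau$. Right multiplication by $\sigma$ and by $\tau$ therefore gives two injections
$$W_k/{\sim}\ \longrightarrow\ W_{k+1}/{\sim}.$$
The cardinalities are bounded, so for some $k$ both maps are bijections. Then $W_k\sigma$ and $W_k\tau$ meet the same classes. For every occurrence $p$ of $u_*$ we obtain
$$\min_{\mu\in W_k}F_\mu(F_\sigma(p))=\min_{\mu\in W_k}F_\mu(F_\tau(p)).\tag{4}$$

Choose $n\ge|B|$ such that $\sigma(u_n)$ and $\tau(u_n)$ begin with $u$. Let $p$ be an occurrence of $u_n$. Then $F_\sigma(p)$ and $F_\tau(p)$ are occurrences of $u$. If they differed, the factor between them would contain every letter. Every $F_\mu$ would then be strictly larger at the later one, contradicting (4).

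So $F_\sigma=F_\tau$ on a set with bounded gaps, and $\sigma\sim\tau$. ∎

**Proposition 4.** *Suppose $x\in\mathcal U$ is fixed by a primitive substitution. Then any two primitive elements of $\operatorname{Stab}(x)$ have a common power if and only if $\deg$ is injective on $\operatorname{Stab}(x)$.*

*Proof.* The identity is the only substitution of degree $0$. If $\deg$ is injective, then $\sigma^{\deg\tau}=\tau^{\deg\sigma}$.

Conversely, let $\sigma\ne\tau$ in $\operatorname{Stab}(x)$ have the same degree. Multiply both on the left by some $\mu\in\operatorname{Stab}(x)$ whose letter images each contain every letter. They remain distinct, since $F_\mu$ is injective. We may therefore assume that both are primitive, with all letter images of length at least $2$.

By the preceding proof, $D=\max|F_\tau-F_\sigma|$ is finite and positive. Exchanging $\sigma$ and $\tau$ if necessary, take $n$ with $F_\tau(n)-F_\sigma(n)=D$. Whenever $q-p\ge D$,
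$$F_\tau(q)-F_\sigma(p)\ge2(q-p)-D\ge D.$$
By induction, $F_\tau^k(n)-F_\sigma^k(n)\ge D$, so $\sigma^k\ne\tau^k$ for all $k\ge1$. Powers with different exponents have different degrees. ∎

## 4. Rationality and decidability

A *system* $P$ over $A$ is a finite tuple $(P_c)_{c\in C}$ of words made of letters of $A$ and variables, together with a regular language $L_X\subset A^*$ for each variable $X$ that occurs. For a tuple of words $W=(W_c)_{c\in C}$, let $N(P,W)$ be the number of assignments $X\mapsto s_X\in L_X$ that turn each $P_c$ into $W_c$. This number is finite and computable.

**Lemma 5.** *Given a presentation of $x$, a system $P$ over $A$ and a tuple $W$ over $B$, one can compute a nonnegative integer matrix $M$ and nonnegative integer vectors $\mathbf e,\mathbf f$ such that*
$$N(P,\pi\theta^n(W))=\mathbf eM^n\mathbf f\qquad(n\ge0).$$

*Proof.* Let $g$ be $\pi$ or $\theta$, and let $w$ be $u$ or $v$ respectively. Put $D=\max(\|\pi\|+|u|,\|\theta\|+|v|)$.

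*Step 1: shapes.* If a word $s$ does not contain $w$, its *shape* is $s$ itself. Otherwise its shape is the pair $(p,q)$, where $p$ is the prefix before the first occurrence of $w$ and $q$ is the suffix starting at the last occurrence.

Suppose $s$ is a factor of a word in $g(B^*)$. By (R1), the words in its shape are shorter than $D$. If the shape is $(p,q)$, then $s=p\,g(s')\,q$ for a unique $s'\in B^*$.

Conversely, suppose $pw$ contains $w$ only as a suffix, and $q$ begins with $w$ and has no other occurrence of it. Then every word $p\,g(s')\,q$ has shape $(p,q)$, because $g(s')q$ begins with $w$.

*Step 2: removing one morphism.* Let $P$ be a system over the target alphabet of $g$. We construct a finite list of systems $P'$ over $B$, possibly with repetitions, such that
$$N(P,g(V))=\sum_{P'}N(P',V)\quad\text{for every tuple }V.\tag{5}$$

Choose for each variable a shape whose words are shorter than $D$. There are finitely many choices, and each solution has exactly one of them.

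- If the shape of $X$ is a word, substitute that word for $X$. Discard the choice if the word is not in $L_X$.
- If the shape is $(p,q)$, substitute the expression $p\,g(X)\,q$. Give $X$ the new constraint $L'_X=\{s':p\,g(s')\,q\in L_X\}$.

Each $P_c$ becomes
$$r_0\,g(X_1)\,r_1\cdots g(X_j)\,r_j$$
with constant words $r_i$. In a solution, an occurrence of $w$ starts at each of the two ends of each $g(X_i)$. By (R1), both ends are cut points of $g(V_c)$. Hence every $r_i$ must have the form $g(r'_i)$.

Discard the choice if this fails. Otherwise put $P'_c=r'_0X_1r'_1\cdots X_jr'_j$. By Step 1 and the injectivity of $g$, the solutions of $P=g(V)$ with the chosen shapes correspond bijectively to the solutions of $P'=V$. This proves (5).

*Step 3: finiteness.* Apply Step 2 once with $\pi$, and then repeatedly with $\theta$. We claim that only finitely many systems arise.

No new variables appear, and the number of variable occurrences never exceeds its initial value $m$. Since all $\theta(b)$ have length at least $2$, a $\theta$-step takes a system with $k$ constant letters to systems with at most $(k+2Dm)/2$ constant letters. So the number of constant letters stays bounded.

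Let $\eta$ be a morphism to a finite monoid that recognizes all the constraints $L_X$. Then $\eta g$ recognizes all the $L'_X$. Only finitely many languages over $B$ are recognized by a fixed finite monoid. This proves the claim, and the systems can be listed effectively.

Index vectors and matrices by these systems. Let $\mathbf e$ record the multiplicities in (5) for the first step, and $M$ those for a $\theta$-step. Put $\mathbf f_{P'}=N(P',W)$. Iterating (5) gives the formula. ∎

**Proof of Theorem B.** Fix a regular language $L_a$ for each letter $a$ of $z$, and consider the morphisms $h$ with $h(a)\in L_a$ for all $a$. Regard the letters of $z$ as variables. The equation $h\kappa=\pi_n\rho$ in (2) is then the system $P_c=\kappa(c)$, with right-hand sides $\pi\theta^n(\rho(c))$.

By Lemma 5, it has $\mathbf e_\rho M_\rho^n\mathbf f_\rho$ solutions. The set of $n$ for which this number is positive is a set of path lengths in a finite graph. It is therefore effectively ultimately periodic. By (2), we can decide whether $\operatorname{Hom}(z,x)$ has an element satisfying the constraints. This proves item 4.

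Now take $z=x$ and $\kappa=\pi$. Discard each $\rho$ that contributes no morphism to (2). By (3), for $h\in E$ and for the remaining $h\in R$, the number $j(h)=\log_\gamma\lambda(h)$ is a nonnegative integer. It is computable by (F1). Since the union (2) is disjoint,
$$\sum_\sigma t^{\log_\gamma\lambda(\sigma)}
=\sum_{\sigma\in E}t^{j(\sigma)}+\sum_{\rho}t^{j(\rho)}\,\mathbf e_\rho\,(I-t^{r!}M_\rho)^{-1}\,\mathbf f_\rho,\tag{6}$$
where both sums over $\sigma$ are restricted to elements of $\operatorname{End}(x)$ satisfying the constraints.

With no constraints, the exponents occurring in (6) form an effectively ultimately periodic set, so their gcd $\delta$ is computable. We have $\beta=\gamma^\delta$. If $\delta=0$, then $H_x=1$. Otherwise, take $L_a=A^+$ in (6) and replace $t^\delta$ by $t$. This computes the rational function $H_x$.

*Item 1.* The identity is the only substitution of degree $0$. So if $x$ is rigid, then $H_x=1$ or $H_x=1/(1-t^k)$ for some $k\ge1$. Conversely, $H_x=1$ means that the stabilizer is trivial. If $H_x=1/(1-t^k)$, the powers of the unique substitution of degree $k$ exhaust $\operatorname{Stab}(x)$. Both conditions can be read off the rational function.

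*Item 2.* Prescribing the matrix with entries $\min(|\sigma(a)|_b,2)$ is a regular constraint, where $|w|_b$ counts the letters $b$ in $w$. There are finitely many such matrices, and the matrix determines whether $\sigma$ is primitive.

For $\sigma\in\operatorname{End}(x)$, it also determines whether $|\sigma^n(x_0)|\to\infty$. Indeed, this happens exactly when $\sigma(x_0)=x_0w$ and some letter of $w$ is erased by no power of $\sigma$. Test each relevant matrix in turn.

*Item 3.* By item 2 we may assume that a primitive substitution fixes $x$. By Proposition 4, we must decide whether all coefficients $a_n$ of $H_x$ lie in $\{0,1\}$. This asks whether the explicitly given linear recurrence sequence $a_n^2-a_n$ vanishes identically, which is decidable. ∎

Rigidity is also decidable if erasing morphisms are allowed in its definition. The unconstrained series shows whether $\operatorname{End}(x)$ is infinite. If it is, use the same test on that series. If it is finite, its elements can be listed and checked directly.

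## 5. Dendric words: proof of Theorem C

Let $x$ be dendric with nontrivial stabilizer, so that $x\in\mathcal U$. The Return Theorem [B+] states that the return words to any factor of $x$ form a basis of the free group on its alphabet. Two morphisms agreeing on the return words to $u_*$ are therefore equal. By Theorem A, $\deg$ embeds $\operatorname{Stab}(x)$ in $\mathbb N$.

For the converse, the trivial monoid is the stabilizer of any non-morphic Sturmian word. Every other submonoid of $\mathbb N$ is isomorphic to one with finite complement. Fix such a submonoid $S$, and choose $d\ge2$ so that $S$ contains all integers $\ge d-1$.

### The construction

In this section $\pi$ and $\theta$ denote explicit morphisms on $\{0,\dots,d-1\}$. Let $y$ be the fixed point of the $d$-bonacci substitution
$$\theta(i)=0\,(i+1)\quad(i\le d-2),\qquad\theta(d-1)=0.$$

The word $y$ is a characteristic Arnoux–Rauzy word [AR]. For each length it has exactly one *right special* factor, meaning a factor with more than one right extension, and all $d$ letters extend that factor.

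It is rigid [K, BP], say with generator $\psi$, so $\theta=\psi^j$. The word $\psi(0)$ begins with $0$ and has length at least $2$. Hence $2=|\psi^j(0)|\ge j+1$, and $\theta$ generates $\operatorname{Stab}(y)$.

Put $J=S\cap[0,d-2]$. Define, by downward induction on $i$,
$$\pi(i)=\begin{cases}\pi(i+1)\,i&\text{if }i\in J,\\ i&\text{if }i\notin J,\end{cases}
\qquad\qquad x=\pi(y).$$
Each *block* $\pi(i)$ is a descending word $j\,(j-1)\cdots i$. Its first letter lies outside $J$, and its other letters lie in $J$. Call the letters outside $J$ *heads*. They mark exactly the starts of blocks in $x$.

### The stabilizer of $x$ is isomorphic to $S$

Both $\theta$ and $\pi$ extend to automorphisms of the free group. Put $\varphi=\pi\theta\pi^{-1}$, which has infinite order.

**Claim.** *For $n\ge0$, the automorphism $\varphi^n$ is a substitution if and only if $n\in S$.*

Put $e_i=(i+1)^{-1}\,i$ for $i\le d-2$, and let $e_{d-1}$ be the letter $d-1$. Direct computation gives $\theta(e_i)=e_{i+1}$ for $i\le d-2$.

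If $i\notin J$, then $\varphi^n(i)=\pi\theta^n(i)$ is a nonempty positive word. If $i\in J$, then $\pi^{-1}(i)=e_i$, so $\varphi^n(i)=\pi\theta^n(e_i)$. There are three cases.

- If $i+n\ge d-1$, this is the nonempty positive word $\pi\theta^{i+n-d+1}(d-1)$.
- If $i+n\le d-2$ and $i+n\in S$, it is the letter $i+n$.
- If $i+n\le d-2$ and $i+n\notin S$, it is $\pi(i+n+1)^{-1}\,(i+n)$. This word is reduced and not positive.

So $\varphi^n$ is a substitution exactly when $J+n\subset S$. Since $0\in J\subset S$ and $S$ is closed under addition, this is equivalent to $n\in S$. The claim follows.

For $n\in S$ we have $\varphi^n(x)=\pi\theta^n(y)=x$. Conversely, let $\sigma\in\operatorname{Stab}(x)$. Every $\theta(i)$ begins with $0=y_0$, so every $\sigma\pi\theta(i)$ begins with the head $x_0$. Since $\sigma\pi\theta(y)=x$, each $\sigma\pi\theta(i)$ is a product of blocks.

Thus $\sigma\pi\theta=\pi\rho$ for a substitution $\rho$. Uniqueness of the block decomposition gives $\rho(y)=y$, so $\rho=\theta^k$. We have $k\ge1$ because $\lambda(\rho)=\lambda(\sigma)\lambda(\theta)>1$. Hence $\sigma=\varphi^{k-1}$, and the claim gives
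$$\operatorname{Stab}(x)=\{\varphi^n:n\in S\}\cong S.$$

### The word $x$ is dendric

It is uniformly recurrent because $y$ is. Every extension graph of $y$ has the following property:

> $(*)$ One left vertex is adjacent to all right vertices, and every other left vertex has exactly one neighbour.

This is clear for a factor that is not right special. If $w$ is right special, the unique right special factor of length $|w|+1$ has the form $a_0w$, and $a_0$ is the required vertex. A graph with $(*)$ is a tree. Merging right vertices, and identifying parallel edges, preserves $(*)$.

Now let $w$ be a factor of $x$. Note that the last letter of $\pi(a)$ is $a$.

*Case 1: $w$ is empty.* The two-letter factors crossing a block boundary give the extension graph of the empty word in $y$, with right vertices merged when their blocks have the same head. This is a tree containing every left letter. The factors inside blocks attach one new right leaf $i$ to the left vertex $i+1$, for each $i\in J$. The result is a tree.

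*Case 2: $w$ begins with a letter $i\in J$.* Its only left extension is $i+1$, so its graph is a star.

*Case 3: $w$ begins with a head.* A nonempty prefix of a block is a block. So $w=\pi(w')\pi(k)$ for a unique word $w'$ and letter $k$. Occurrences of $aw$ in $x$ correspond to occurrences of words $aw'b$ in $y$ such that $\pi(k)$ is a prefix of $\pi(b)$. The extension graph of $w$ is the union of two subgraphs.

- When $b=k$, the letter after $w$ is the head of the next block. If such occurrences exist, they give the extension graph of $w'k$ in $y$ with some right vertices merged. This is a tree whose right vertices are heads.
- When $b\ne k$, the letter after $w$ is $k-1\in J$. If such occurrences exist, they give a star centred at $k-1$.

If only one subgraph is present, we are done. If both are, then $w'$ is right special, and the two subgraphs share no right vertex. They share a left vertex $a$ exactly when $aw'$ is right special, which holds for exactly one $a$. Two trees sharing exactly one vertex form a tree.

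This proves Theorem C. ∎

The example in the introduction is $\varphi^2,\varphi^3$ for $S=\{0,2,3,\dots\}$ and $d=3$.

## 6. Binary words: proof of Theorem D

Let $x$ be an aperiodic word over $\{a,b\}$ with nontrivial stabilizer. An erasing morphism has finite or periodic image, so $\operatorname{End}(x)=\operatorname{Stab}(x)$.

### The uniformly recurrent case

Here $x\in\mathcal U$. We first show that the fibres of $\deg$ have bounded size.

Consider the group of homomorphisms $c:\{a,b\}^*\to\mathbb Z$ that are bounded on prefixes of $x$. They satisfy $f_ac(a)+f_bc(b)=0$, so this group is cyclic. If it is trivial, then $\deg$ is injective by Section 3.

Otherwise let $c$ be a generator, so $c(a)$ and $c(b)$ are nonzero. Put $\Delta(n)=c(x_0\cdots x_{n-1})$ and $D=\max|\Delta|$. Each letter occurs at two positions with different values of $\Delta$. Otherwise its consecutive occurrences would be equally spaced, and $x$ would be ultimately periodic.

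By (F1) and [DHS], there is a constant $G\ge1$ such that every factor of $x$ with period $p$ has length at most $Gp$.

Let $\sigma\ne\tau$ satisfy $\lambda(\sigma)=\lambda(\tau)=\lambda$. By Section 3, $F_\tau=F_\sigma+k\Delta$ for an integer $k\ne0$. We claim that
$$\lambda\le2D(G+1)|k|.\tag{7}$$

Choose a letter $e$ with $|\sigma(e)|\ge\lambda$, and occurrences $i,j$ of $e$ with $\Delta(i)\ne\Delta(j)$. We may assume $|\sigma(e)|>2D|k|$. Delete $D|k|$ letters from each end of $\sigma(e)$, leaving a word $w$.

Comparing cut points at $i$ and at $j$ shows that $w$ occurs in $\tau(e)$ at both offsets $D|k|-k\Delta(i)$ and $D|k|-k\Delta(j)$. So $w$ has a period between $1$ and $2D|k|$, and $|w|\le2DG|k|$. This proves (7).

Within one fibre, the lengths $|\sigma(a)|$ therefore differ pairwise by at least $\lambda/(2D(G+1))$. They all lie in $[0,\lambda/f_a]$. So each fibre has at most $1+2D(G+1)/f_a$ elements.

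Fix $\mu\in\operatorname{Stab}(x)$ of degree $m>0$. Left multiplication by $\mu$ injects the fibre of degree $n$ into the fibre of degree $n+m$. Since the sizes are bounded, this map is a bijection for all large $n$. So $\operatorname{Stab}(x)$ is generated by $\mu$ and finitely many elements of small degree.

### The remaining case

Suppose $x$ is not uniformly recurrent. Then no element of $\operatorname{Stab}(x)$ is primitive. Since $\sigma(x_0)$ contains $x_0$, each $\sigma\in\operatorname{Stab}(x)$ satisfies $\sigma(a)\in a^+$ or $\sigma(b)\in b^+$. If both hold, then $\sigma$ maps each maximal run of equal letters to itself, so it is the identity.

If two non-identity elements satisfied $\sigma(a)\in a^+$ and $\tau(b)\in b^+$, then $\sigma(b)$ and $\tau(a)$ would each contain both letters, and $\sigma\tau$ would be primitive. So we may assume $\sigma(a)\in a^+$ for all $\sigma\in\operatorname{Stab}(x)$.

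Write $x=a^{k_0}ba^{k_1}ba^{k_2}\cdots$. The sequence $(k_n)$ is not ultimately periodic. Comparing runs shows that the elements of $\operatorname{Stab}(x)$ are exactly the substitutions
$$a\mapsto a^p,\qquad b\mapsto ba^{k_1}b\cdots a^{k_{m-1}}ba^q\qquad(m,p\ge1,\ q\ge0)$$
that satisfy
$$pk_0=k_0,\qquad k_{mn}=pk_n+q\ \ (n\ge1),\qquad k_n=k_{n\bmod m}\ \ (m\nmid n).\tag{8}$$

Since $(k_n)_{n\ge1}$ is not constant, $m$ determines the affine map $f(k)=pk+q$, and hence the substitution. Thus $\sigma\mapsto m$ embeds $\operatorname{Stab}(x)$ in the multiplicative monoid of positive integers. Products of substitutions correspond to compositions of the maps $f$, so these maps commute.

*Step 1: any two values $m,m'\ge2$ have a common power.* Let $f,f'$ be the associated maps.

Suppose $(k_n)$ is bounded. Then (8) forces $f$ to be the identity. Each subsequence $(k_{m^jn+r})_n$ with $0\le r<m^j$ is then constant or equal to $(k_n)$, so $(k_n)$ is $m$-automatic. Likewise it is $m'$-automatic. Cobham's theorem [Co] says that a sequence automatic in two bases with no common power is ultimately periodic. This settles the bounded case.

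Suppose $(k_n)$ is unbounded. By (8), neither $f$ nor $f'$ is the identity, so both strictly increase every positive integer. Fix $N\ge1$ with $k_N\ge1$. Write $m'^jN=m^{v_j}n_j$ with $m\nmid n_j$. Then
$$f'^j(k_N)=f^{v_j}(k_{n_j}),\qquad k_{n_j}\in\{k_1,\dots,k_{m-1}\}.\tag{9}$$

Choose $i<j$ with $k_{n_i}=k_{n_j}$. Then $v_i<v_j$, and the maps $f'^{\,j-i}$ and $f^{\,v_j-v_i}$ agree at $f'^i(k_N)$. By commutativity they agree on its infinite $f$-orbit, so they are equal.

Replacing the two substitutions by powers, we may assume $f=f'$. For the new pair, (9) shows that $j-v_j$ is bounded above. Since $m^{v_j}\le m'^jN$ for all $j$, we get $m\le m'$. By symmetry, $m=m'$.

*Step 2: a generator exists.* By Step 1, all the values are powers of one integer $m\ge2$. Choose $m$ so that the exponents have gcd $1$. Then $m^i$ and $m^{i+1}$ both occur for some $i\ge1$, with associated maps $f_i$ and $f_{i+1}$.

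Put $g=f_i^{-1}f_{i+1}$, and write $g(k)=pk+q$ with rational $p>0$ and $q$. For $n\geq1$,
$$f_i(k_{mn})=k_{m^{i+1}n}=f_{i+1}(k_n).$$
Hence $k_{mn}=g(k_n)$, and so $g^i=f_i$.

Since $p^i$ is an integer, so is $p$. Then $q=k_m-pk_1$ is an integer, and $q\ge0$ because $g^i(0)\ge0$. The equality $p^ik_0=k_0$ gives $pk_0=k_0$. Finally, if $m\nmid n$, then $g^{i-1}(k_n)=k_{m^{i-1}n}$ depends only on $n\bmod m$, by (8) for $m^i$. So does $k_n$.

Thus $(m,p,q)$ satisfies (8). By the embedding above, the corresponding substitution generates $\operatorname{Stab}(x)$, so $x$ is rigid.

The decidability statement now follows from (F1) and Theorem B. ∎

## 7. Flow equivalence: proof of Theorem E

Let $X_x$ be the two-sided shift with the same factors as $x$, and let $T$ be the shift map. Two shifts are *flow equivalent* if their suspensions are homeomorphic by a map preserving the direction of the flow. We use two classical theorems.

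- **Parry–Sullivan** [PS]; see also [SY, §2]. Two minimal Cantor systems are flow equivalent if and only if their first-return maps to some nonempty clopen sets are conjugate.
- **Mossé** [Mo]; see also [BSTY]. If an aperiodic primitive substitution $\sigma$ generates $X$, then every point of $X$ is uniquely of the form $T^j\sigma(\xi)$ with $\xi\in X$ and $0\le j<|\sigma(\xi_0)|$.

For a presentation $x=\pi(y)$, the first-return map of $X_x$ to the cylinder of $u$ is conjugate to $X_y$. It therefore suffices to compare the fixed points $y,y'$ of return morphisms $\theta,\theta'$ supplied by Lemma 1. Write $y\to y'$ if some substitution maps every factor of $y$ to a factor of $y'$.

**Lemma 6.** *$X_y$ and $X_{y'}$ are flow equivalent if and only if $y\to y'$ and $y'\to y$.*

*Proof.* Let $\Phi:U\to U'$ be a conjugacy of first-return maps. For $\xi\in U$, let $\omega(\xi)$ be the word read in $\Phi(\xi)$ from position $0$ until its next return to $U'$. For $\xi\notin U$, let $\omega(\xi)$ be empty. Then $\omega(\xi)\omega(T\xi)\cdots$ is the right half of a point of $X_{y'}$. By continuity, $\omega(\xi)$ depends only on a window $\xi_{-r}\cdots\xi_r$.

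For large $n$, the morphism $\theta^n$ is a return morphism for a word $v_n$ of length at least $2r$, and every $|\theta^n(b)|$ exceeds all return times to $U$. Let $h(b)$ be the product of the values of $\omega$ on the successive windows of length $2r+1$ in $\theta^n(b)v_n$ that start inside $\theta^n(b)$.

Then $h$ is non-erasing, and $h(y)$ is the product of $\omega$ over all windows of $y$. So $y\to y'$. By symmetry, $y'\to y$.

Conversely, let $h$ and $h'$ witness $y\to y'$ and $y'\to y$. The substitution $\sigma=\theta h'h$ is primitive and preserves the set of factors of $y$, so it generates $X_y$.

The points $T^kh(\xi)$, with $\xi\in X_y$ and $0\le k<|h(\xi_0)|$, form a closed invariant subset of $X_{y'}$. By minimality they exhaust it. Applying $\theta h'$ to such a point gives $T^j\sigma(\xi)$ with $0\le j<|\sigma(\xi_0)|$, where $j$ increases strictly with $k$. By Mossé's theorem, the point determines $(\xi,k)$.

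The finitely many compact sets $T^kh(\{\xi:\xi_0=b\})$, with $0\le k<|h(b)|$, therefore partition $X_{y'}$ and are clopen. So $h$ conjugates $X_y$ to the first-return map on the clopen set $h(X_y)$. ∎

**Lemma 7.** *The relation $y\to y'$ is decidable.*

*Proof.* Let $\pi_n,u_n,m_n,\ell_n,K$ refer to the presentation of $y'$ in which both morphisms are $\theta'$. Let $v$ be the word of Lemma 1 for which $\theta$ is a return morphism.

Suppose $h$ witnesses $y\to y'$ and $\|h\|\ge\ell_0$. Choose $n$ with $\ell_n\le\|h\|<\ell_{n+1}$. The word $h(v)$ is a factor of $y'$ of length at least $\ell_n$, so $h(v)=pu_nq$ for some words $p,q$.

For every word $w$, the word $h(\theta(w)v)$ begins with $h(v)$. So the equation
$$p\,h_1(w)=h\theta(w)\,p$$
defines a substitution $h_1$, and $h_1(w)u_n$ begins with $u_n$.

If $w$ is a factor of $y$, then so is $\theta(w)v$, and hence $h_1(w)u_n$ is a factor of $y'$. By (R1), $h_1=\pi_n\rho$ for a substitution $\rho$. By (R2), $\rho$ also witnesses $y\to y'$. By (1), $\|\rho\|\le K\|\theta\|$.

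So if a witness exists, there is one whose letter images have length at most $\max(\ell_0,K\|\theta\|)$. Each of these finitely many candidates can be tested by (F2). ∎

Lemmas 6 and 7 decide flow equivalence. The tiling space of a substitution is the suspension of its shift. A homeomorphism between two such connected spaces either preserves the direction of all orbits or reverses the direction of all orbits. The second possibility is tested by replacing one substitution with its mirror image. This proves Theorem E. ∎

## 8. What remains open

Our results do not cover words on three or more letters that are not uniformly recurrent. We give no useful complexity bound for the algorithms. We also do not know whether finite generation of $\operatorname{Stab}(x)$ is decidable for $x\in\mathcal U$.
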